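# Stability of Riemann solutions under periodic perturbations, without convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xin, Yuan and Yuan proved that shocks and rarefaction waves of a scalar conservation law with $f''>0$ are stable under bounded periodic perturbations, with rate $1/t$. We obtain this rate for every Riemann solution of every $C^2$ flux whose second derivative is nonzero at the two end states. Without convexity the shocks can acquire a nonzero shift. For perturbations with bounded primitive we find the necessary and sufficient condition on the flux for uniform stability. We also obtain sharp rates at degenerate end states, where a logarithmic correction can occur.

## 1. Introduction and results

Let $u$ be the entropy solution of

$$u_t+f(u)_x=0,\qquad u(x,0)=\begin{cases}a+w(x),&x<0,\\ b+w(x),&x>0,\end{cases}\tag{1.1}$$

where $f\in C^1(\mathbb R)$, $a\ne b$ and $w\in L^\infty$. Put $W(x)=\int_0^xw$. We always assume

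$$K:=\sup W-\inf W<\infty .$$

"Periodic" perturbations are understood to have mean zero, so they satisfy this condition. For periodic $w$, let $u_a,u_b$ be the solutions with data $a+w$ and $b+w$. Replacing $u$ by $-u$ and $f(k)$ by $-f(-k)$ if necessary, we assume $a<b$.

### Previous results

For $f''>0$ and periodic $w$, Xin, Yuan and Yuan [17] proved convergence to the shock or rarefaction at rate $1/t$, with no shift of the shock. Yuan and Yuan [18] allowed two different periodic tails. They obtained the rate $1/t$ with an explicit shift for shocks, and $t^{-1/2}$ for rarefactions. Cao, Chen and Yang [2] treat general bounded data and degenerate convex fluxes. All three papers require convexity.

For nonconvex fluxes and a constant background, Dafermos [5] obtained sharp decay rates when $f$ has one inflection point, and Panov [16] characterized $L^1$ decay of periodic solutions. For qualitative convergence to Riemann solutions see [3, 13]. Henkin and Shananin [8] located the shocks asymptotically for data of bounded variation. Adimurthi and Ghoshal [1] studied the formation of a single shock. Kang, Kwon and Shim [9] proved $L^2$ stability of a composite wave for fluxes near the cubic. To my knowledge, no counterpart of [17] was known for general nonconvex fluxes.

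### Notation

Let $M(\xi)$ be the set of minimizers of $f(k)-\xi k$ on $[a,b]$, with least and greatest elements $R_-(\xi)$ and $R_+(\xi)$. These are the left and right limits of a nondecreasing function $R$, and the Riemann solution is $R(x/t)$. Its extreme speeds are

$$\sigma_-=\max\{\xi:a\in M(\xi)\},\qquad \sigma_+=\min\{\xi:b\in M(\xi)\}.$$

A *shock* is a triple $(\alpha,\beta,s)$ with $\alpha=R_-(s)<\beta=R_+(s)$. It is *strict* if $M(s)=\{\alpha,\beta\}$. A strict shock may be characteristic on either side or on both. An end state is a *fan edge* if it is not a state of a shock.

Inequalities involving $u$ hold for almost every $x$, and suprema are essential suprema.

### Results

**Theorem 1.** *Let $f\in C^2$ with $f''(a)f''(b)\neq0$, and let $w$ be periodic, of any size. There are $L,C$ such that the following hold for all large $t$.*

*(a) $u=u_a$ for $x<\sigma_-t-L$, and $u=u_b$ for $x>\sigma_+t+L$.*

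*(b) On the whole line,*

$$R\Big(\frac{x-L}t\Big)-\frac Ct\le u(x,t)\le R\Big(\frac{x+L}t\Big)+\frac Ct .$$

*(c) For each strict shock with $f''(\alpha)f''(\beta)\ne0$ there are a Lipschitz curve $X$ and a constant $d$ such that, for every $r>0$,*

$$|X(t)-st-d|+\sup_{X(t)-r<x<X(t)}|u-\alpha|+\sup_{X(t)<x<X(t)+r}|u-\beta|\le \frac{C_r}t .\tag{1.2}$$

*If $\alpha=a$ and $f'(a)>s$, then $u=u_a$ for all $x<X(t)$. If $\beta=b$ and $f'(b)<s$, then $u=u_b$ for all $x>X(t)$.*

When $f''$ never vanishes, this gives the shock and rarefaction estimates of [17]. Parts (a) and (b) allow infinitely many inflection points, infinitely many shocks, and contact discontinuities. Our constants depend on $w$. Unlike in the convex case, this is unavoidable even for a fixed period (Section 7).

Theorem 1 follows from three more general results. The first uses only the hypothesis

**(H)** $f$ is not affine on any interval having $a$ or $b$ as an endpoint.

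**Theorem 2 (arbitrary flux).** *Assume (H).*

*(a) Let $0<\eta<(b-a)/2$, and let $\Pi$ be the projection onto $[a+\eta,b-\eta]$. There are $L,T$, depending only on $f,a,b,K,\eta$, such that for $t\ge T$*

$$a-\eta\le u\le b+\eta,\qquad \Pi R\Big(\frac{x-L}t\Big)\le\Pi u(x,t)\le\Pi R\Big(\frac{x+L}t\Big).$$

*(b) Each strict shock reappears as a single discontinuity in finite time. More precisely, there is a Lipschitz curve $X$, defined for large $t$, such that $X(t)-st$ is bounded and, uniformly in $x$,*

$$u\le\alpha+o(1)\ \text{ for }x<X(t),\qquad u\ge\beta-o(1)\ \text{ for }x>X(t).$$

*The two suprema in (1.2) tend to zero.*

*Conversely, if (H) fails, then (a) fails for some $w$ with $K<\infty$.*

Say that $f$ has *order* $m\ge1$ at $e$ if it is $C^{m+1}$ near $e$, $f^{(j)}(e)=0$ for $2\le j\le m$, and $f^{(m+1)}(e)\ne0$. A non-affine analytic flux has finite order everywhere.

**Theorem 3 (rates).** *Let $f$ have orders $m_a,m_b$ at $a,b$. There are $L,C$ such that for large $t$*

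$$R\Big(\frac{x-L}t\Big)-C(\rho_a+\rho_b)\le u(x,t)\le R\Big(\frac{x+L}t\Big)+C(\rho_a+\rho_b),$$

*where, for $e\in\{a,b\}$,*

$$\rho_e(t)=\begin{cases}t^{-1/(m_e+1)}&\text{for general }w,\\ (\log t/t)^{1/m_e}&\text{for periodic }w,\text{ if }m_e\text{ is even and }e\text{ is a fan edge},\\ t^{-1/m_e}&\text{for periodic }w\text{ otherwise}.\end{cases}$$

*For periodic $w$, the conclusion of Theorem 1(a) also holds.*

Section 7 shows that each of the three rates is attained.

Say that $w$ has *periodic tails* if it equals periodic functions $w_l$ for $x\ll0$ and $w_r$ for $x\gg0$. The periods may differ. In this case $u_a,u_b$ denote the solutions with data $a+w_l$ and $b+w_r$. Let $W_l$ be the periodic function equal to $W$ for $x\ll0$. Define $A$ by $A_x=u_a$, $A_t=-f(u_a)$ and $A(x,0)=ax+W_l(x)$, and put

$$c_a=\lim_{t\to\infty}\big(A(x,t)-ax+f(a)t\big).$$

Define $c_b$ in the same way from the right tail.

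**Theorem 4 (shocks).** *Let $f\in C^2$ satisfy (H). The conclusion of Theorem 1(c) holds for periodic $w$. It also holds for $w$ with periodic tails, provided that $f'(a)>s$ if $\alpha=a$, and $f'(b)<s$ if $\beta=b$.*

*If $(\alpha,\beta)=(a,b)$, the limits $c_a,c_b$ exist and*

$$d=\frac{c_a-c_b}{b-a}.$$

*If $f$ is convex on an interval containing the range of $a+w_l$, then $c_a=\min W_l$. If it is concave there, then $c_a=\max W_l$. The same holds for $c_b$.*

For convex $f$ this is the shift formula of [18]. For a nonconvex example take $f(u)=u^3$, $a=-1$, $b=1/4$, and any periodic $w$ with $|w|\le1/4$. The Riemann solution is a single Lax shock, and $d=\frac45(\max W-\min W)$. So the absence of a shift in [17] does not extend to nonconvex fluxes, even for small perturbations.

The main tool is Proposition 7, a one-sided estimate valid for every flux. It measures nonlinearity by the distance from $f$ to affine functions, as does Marconi's length estimate [14]. The proofs also use intersection comparison in the tradition of Sturm and Matano [15]; see Kim [11] for its use with nonconvex fluxes.

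## 2. Preliminaries

We use the following standard facts [6, 12]. Entropy solutions are continuous in time with values in $L^1_{\rm loc}$. They obey the comparison principle, have finite speed of propagation, and satisfy

$$\partial_t(u-\tilde u)_++\partial_x\big[\mathbf 1_{u>\tilde u}(f(u)-f(\tilde u))\big]\le0.\tag{2.1}$$

A *potential* of $u$ is a Lipschitz function $U$ with $U_x=u$ and $U_t=-f(u)$. It is a viscosity solution of $U_t+f(U_x)=0$ (see [10]). Hence, for two potentials, $\inf_x(U-V)$ is nondecreasing in time and $\sup_x(U-V)$ is nonincreasing. For (1.1) we take $U(0,0)=0$.

We may translate $u$, and we may subtract an affine function from $f$ by passing to a moving frame. The *reflection* $u(x,t)\mapsto-u(-x,t)$, $f(k)\mapsto f(-k)$ preserves our setting. It exchanges the two ends, and it exchanges upper and lower bounds.

**Lemma 5.** *Let $u,\tilde u$ be entropy solutions and let $\gamma$ be Lipschitz on $[t_1,t_2]$. Suppose that $u\le\tilde u$ for $x<\gamma(t_1)$ at time $t_1$, and that*

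$$\frac{f(u)-f(\tilde u)}{u-\tilde u}\ge\gamma'(t)\quad\text{a.e. on }\{x<\gamma(t),\ u>\tilde u\}.$$

*Then $u\le\tilde u$ for $x<\gamma(t_2)$ at time $t_2$. The same holds on $x>\gamma(t)$ if the quotient is at most $\gamma'(t)$ there.*

*Proof.* By finite speed of propagation, $(u-\tilde u)_+$ vanishes for $x\ll0$. Test (2.1) with $\chi(x-\gamma(t))$, where $\chi(y)=\min\{1,(-y)_+\}$. Since $\chi'\le0$, the hypothesis shows that $\int(u-\tilde u)_+\chi\,dx$ is nonincreasing. The other side is symmetric. ∎

We also use the Lax–Friedrichs scheme. Modify $f$ outside a large interval so that $|f'|\le\Lambda$, and take $\Delta x=\Lambda\Delta t$. On the nodes $(j\Delta x,n\Delta t)$ with $j+n$ even, set

$$U_j^{n+1}=\frac{U^n_{j-1}+U^n_{j+1}}2-\Delta t\,f\Big(\frac{U^n_{j+1}-U^n_{j-1}}{2\Delta x}\Big).$$

For Lipschitz data this monotone scheme converges locally uniformly to the viscosity solution [4]. Unbounded data reduce to bounded data by the finite domain of dependence.

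Call the nodes $j\pm1$ at level $n$ the *parents* of the node $j$ at level $n+1$. The mean value theorem gives:

**(P)** The difference of two discrete solutions at a node is a convex combination of its values at the two parents.

**Lemma 6.** *Let $D$ be a difference of two potentials and let $t>T$. Suppose that $x_1<x_2<x_3$ and $D(x_2,t)>\max\{D(x_1,t),D(x_3,t)\}$. Then there are $y_1<y_2<y_3$ with*

$$D(y_1,T)\le D(x_1,t),\quad D(y_2,T)\ge D(x_2,t),\quad D(y_3,T)\le D(x_3,t).$$

*Proof.* Run the scheme from time $T$ to time $t$ on a fine mesh, and take nodes nearest to the $x_i$. By (P), we can repeatedly pass to parents without decreasing the middle value or increasing the outer values. Parents of distinct nodes are weakly ordered. The middle value remains larger than the other two, so the order remains strict.

The resulting initial points stay bounded as the mesh is refined. A convergent subsequence gives the $y_i$. Their order is strict for the same reason. ∎

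## 3. A one-sided estimate for every flux

For $k_1<k_2$ define

$$N(k_1,k_2)=\min_{\lambda\in\mathbb R}\ \operatorname*{osc}_{k\in[k_1,k_2]}\big(f(k)-\lambda k\big),$$

and put $N(k_1,k_2)=0$ for $k_1\ge k_2$. The function $N$ is continuous and is monotone under inclusion of intervals. It vanishes on an interval exactly when $f$ is affine there.

**Proposition 7.** *Let $\bar u$ be an entropy solution with bounded nondecreasing data, and let $u$ have data $\bar u(\cdot,0)+w$. For all $t,h>0$ and almost every $x$,*

$$N\Big(\bar u(x+h,t)+\frac{2K}h,\ u(x,t)\Big)\le\frac Kt,\qquad N\Big(u(x,t),\ \bar u(x-h,t)-\frac{2K}h\Big)\le\frac Kt .$$

*Proof.* By reflection it suffices to prove the first inequality. Choose potentials $U,V$ of $u,\bar u$ with $V\le U\le V+K$ initially, and hence at all times. Comparison with translates shows that $\bar u$ stays nondecreasing, so $V$ is convex in $x$.

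Let $U(\cdot,t)$ be differentiable at $x$, and suppose that

$$\bar u(x+h,t)+2K/h<k_0<v<U_x(x,t).$$

It suffices to prove $N(k_0,v)\le K/t$. Convexity of $V$ gives

$$U(x+h,t)-U(x,t)\le h\,\bar u(x+h,t)+K<k_0h-K.\tag{3.1}$$

*Step 1: a backward path.* For $i+n$ odd, call the interval between the nodes $i\pm1$ the *cell* $i$ at level $n$. Its slope is $(U^n_{i+1}-U^n_{i-1})/(2\Delta x)$.

Take a fine mesh with $t=n_*\Delta t$. Since $U_x(x,t)>v$, convergence of the scheme provides a cell $i_{n_*}$ with slope greater than $v$, as close to $x$ as we wish. By (3.1) we can also find a node $j_*>i_{n_*}+1$ with

$$U^{n_*}_{j_*}-U^{n_*}_{i_{n_*}+1}<k_0(j_*-i_{n_*}-1)\Delta x-K.\tag{3.2}$$

Apply (P) to the discrete solution and its translate by $2\Delta x$. It shows that each slope is a convex combination of the two neighboring slopes at the previous level. So there are cells $i_n$, $0\le n\le n_*$, all with slope greater than $v$, such that $|i_{n+1}-i_n|=1$. Put $y=i_0\Delta x$ and $x_*=(i_{n_*}+1)\Delta x$.

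*Step 2: three nodes along the path.* Fix $k\in[k_0,v]$ and put

$$\Phi^n_j=U^n_j-kj\Delta x+f(k)n\Delta t,\qquad c(k)=\Phi^{n_*}_{i_{n_*}+1}.$$

The function $kx-f(k)t$ solves the scheme exactly, so $\Phi$ satisfies (P). Moreover $\Phi^n_{i_n-1}<\Phi^n_{i_n+1}$ for every $n$.

We claim that at each level $n$ there are nodes $j_1<i_n<j_2<j_3$ with

$$\Phi^n_{j_1}\le c(k)\le\Phi^n_{j_2},\qquad \Phi^n_{j_3}<c(k)-K.\tag{3.3}$$

At level $n_*$ take $i_{n_*}-1$, $i_{n_*}+1$ and $j_*$, using (3.2) and $k\ge k_0$.

Given such nodes at level $n+1$, use (P) to choose parents satisfying the same inequalities. We check their order.

- The chosen parent of $j_1$ is at most $i_n+1$. If it equals $i_n+1$, replace it by the other parent $i_n-1$, where $\Phi$ is smaller.
- The chosen parent of $j_2$ is at least $i_n-1$. If it equals $i_n-1$, replace it by the other parent $i_n+1$, where $\Phi$ is larger.
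- The parents of $j_2$ and $j_3$ are weakly ordered and carry different values. Hence they are strictly ordered.

This proves the claim.

*Step 3: convexity at time zero.* Let $\Psi(z)=V(z,0)-kz$. This function is convex, and $\Psi\le\Phi^0\le\Psi+K$ at the nodes. By (3.3) there are $z_1<y<z_2<z_3$ with

$$\Psi(z_1)\le c(k),\qquad \Psi(z_3)<c(k)-K\le\Psi(z_2).$$

Therefore $\Psi$ is decreasing on $(-\infty,z_2]$, and $c(k)-K\le\Psi(y)\le c(k)$. Written out, this is

$$0\le t f(k)-k(x_*-y)+U^{n_*}_{i_{n_*}+1}-V(y,0)\le K .$$

The points $x_*$ and $y$ do not depend on $k$. Hence $N(k_0,v)\le K/t$. ∎

## 4. Proof of Theorem 2

We may assume $K>0$. The converse statement is proved in Section 7.

### Part (a)

By reflection it suffices to prove the upper bounds. Proposition 7 gives

$$N(k_1,k_2)>\frac Kt\ \text{ and }\ R\Big(\frac{x+h}t\Big)\le k_1-\frac{2K}h\quad\Longrightarrow\quad u(x,t)\le k_2.$$

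Let $\delta>0$. By (H) and continuity, $N(k_1,a+\delta)>0$ for some $k_1>a$, and likewise with $b$ in place of $a$. Taking $h$ large, we obtain $L_\delta,T_\delta$ such that for $t\ge T_\delta$

$$u\le b+\delta\ \text{ everywhere},\qquad u\le a+\delta\ \text{ for }x<\sigma_-t-L_\delta.\tag{4.1}$$

Also $N(b-\eta/2,b)>0$. So, with $h=4K/\eta$ and $t$ large,

$$u(x,t)\le b\quad\text{wherever }R((x+h)/t)\le b-\eta.\tag{4.2}$$

Let $\xi_0=\max\{\xi:R_-(\xi)\le a+\eta\}$. Put $\delta=R_-(\xi_0)-a$ if this is positive, and $\delta=\eta$ otherwise. Choose $T$ so that (4.1) and (4.2) hold for $t\ge T$, and put

$$L=\max\{h,\ L_\delta+(\sigma_+-\sigma_-)T\}.$$

We claim that, whenever $v:=R_-(\xi)\le b-\eta$,

$$u\le\max\{v,a+\eta\}\quad\text{for }x<\xi t-L,\ t\ge T.\tag{4.3}$$

The case $\xi<\xi_0$ follows from the case $\xi=\xi_0$, so let $\xi\ge\xi_0$. If $v=a$, then $\xi=\sigma_-$ and (4.1) applies.

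Otherwise $v\ge a+\delta$. Since $\xi\le\sigma_+$, (4.1) gives $u(x,T)\le v$ for $x<\xi T-L$. By (4.2), $u\le b$ throughout the region in (4.3). Since $v\in M(\xi)$, we have $f(k)-f(v)\ge\xi(k-v)$ for $v<k\le b$. Lemma 5 with $\tilde u\equiv v$ and $\gamma(t)=\xi t-L$ now proves (4.3).

Finally, let $\xi$ decrease to $(x+L)/t$ through the rationals. This gives $\Pi u\le\Pi R_+((x+L)/t)$ when $R_+((x+L)/t)<b-\eta$. In the remaining case that inequality is trivial.

### Part (b)

Normalize so that $s=0$ and $f(\alpha)=f(\beta)=0$. Then $f>0$ on $(\alpha,\beta)$.

Fix $0<\theta\le(\beta-\alpha)/4$. For small $\mu>0$ there are $v_1\in(\alpha,\alpha+\theta)$ and $v_2\in(\beta-\theta,\beta)$ with $f(v_1)=f(v_2)=\mu$ and $f\ge\mu$ on $[v_1,v_2]$. The stationary jump from $v_1$ to $v_2$ at any point $y$ is then an entropy solution. A potential for it is

$$V_y(x,t)=\max\{v_1(x-y),v_2(x-y)\}-\mu t .$$

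By part (a) with small $\eta$, there are $L,T$ such that for $t\ge T$ we have $u\le v_1$ on $x<-L$ and $u\ge v_2$ on $x>L$. Thus, for $|y|\le L$, the function $D_y=U-V_y$ at time $T$ is nonincreasing on $(-\infty,-L]$ and nondecreasing on $[L,\infty)$. Put

$$Q=\max_{|x|,|y|\le L}D_y(x,T).$$

Comparison with the stationary potentials $\alpha x$ and $\beta x$ gives $U\ge\max\{\alpha x,\beta x\}+\inf W$. Hence $D_y(x,t)\ge\mu t-C>Q$ for all large $t$, uniformly in $x$ and in $|y|\le L$.

Fix such a $t$. Suppose that $x<x'$ are points of differentiability with $U_x(x,t)>v_1$ and $U_x(x',t)<v_2$. Both lie in $[-L,L]$. For $y\in(x,x')$, the function $D_y(\cdot,t)$ has positive derivative at $x$ and negative derivative at $x'$. So Lemma 6 applies. It gives $y_1<y_2<y_3$ such that $D_y(y_2,T)$ exceeds $D_y(y_1,T)$, $D_y(y_3,T)$ and $Q$. The first two inequalities force $|y_2|\le L$, which contradicts the third.

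Consequently there is $X(t)\in[-L,L]$ with $u\le v_1$ to its left and $u\ge v_2$ to its right. Two choices of $\theta$ give the same $X(t)$ whenever both apply. This proves the one-sided bounds in (b). Together with part (a), they show that the suprema in (1.2) tend to zero.

It remains to prove that $X$ is Lipschitz. Let $F=U-\frac{\alpha+\beta}2x$. Then

$$F(x,t)-F(X(t),t)\ge\tfrac{\beta-\alpha}4|x-X(t)|.$$

Use this at $(X(t'),t)$ and at $(X(t),t')$, add the two inequalities, and recall that $F_t=-f(u)$. For any $r>\sup|X|$ and large $t<t'$ we obtain

$$|X(t')-X(t)|\le\frac{4(t'-t)}{\beta-\alpha}\ \sup_{|x|<r,\ t\le\tau\le t'}|f(u(x,\tau))|.\tag{4.4}$$

Thus $X$ is Lipschitz, and $X'(t)\to0$. ∎

## 5. Proof of Theorem 3

We work at the left end, using only (H) and the finite order $m=m_a$. Normalize so that $a=0$, $f(0)=0$ and $\sigma_-=0$. Then $f\ge0$ on $[0,b]$.

### 5.1. Local structure of the flux

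For small $\delta\in(0,b/4)$, one of the following holds on $J=[-\delta,\delta]$:

1. $f'\ge c>0$;
2. $f'(0)=0$, $m$ is odd, and $f$ is convex;
3. $f'(0)=0$, $m$ is even, and $f'\ge0$.

In cases 2 and 3, $f''(k)\asymp k^{m-1}$ on $(0,\delta]$ and $|f'(k)|\le C|k|^m$ on $J$. In all cases $f'(k)\ge ck^m$ on $[0,\delta]$.

A finite difference of order $m+1$ annihilates affine functions, and $|f^{(m+1)}|\ge c$ on $J$. Therefore

$$N(k_1,k_2)\ge c(k_2-k_1)^{m+1}\quad\text{for }[k_1,k_2]\subset J.\tag{5.1}$$

Put $R^\delta=\min\{R,\delta\}$. If $0$ is a fan edge, then $0<R(\xi)\to0$ as $\xi\downarrow0$, and $f'(R(\xi))=\xi$ for small $\xi>0$. So case 2 or 3 holds. For small $\delta$ we have $R=(f'|_{[0,\delta]})^{-1}$ on $[0,f'(\delta)]$, and $R^\delta$ is Hölder continuous on $\mathbb R$ with exponent $1/m$.

If $0$ is not a fan edge, take $\delta<R_+(0)$. Then $R^\delta=\delta\mathbf 1_{\xi>0}$.

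Theorem 2(a) with $\eta=\delta/2$ gives $L_1$ and $T_1\ge1$ such that, for $t\ge T_1$,

$$|u|\le\delta\ \text{ where }R\Big(\frac{x+L_1}t\Big)\le\delta,\qquad u\ge\delta\ \text{ where }R\Big(\frac{x-L_1}t\Big)\ge\delta.\tag{5.2}$$

We shall prove, for some $L$ and all large $t$,

$$u\le R((x+L)/t)+C\rho_a\quad\text{wherever }R((x+L)/t)\le\delta/2,\tag{5.3}$$

$$u\ge R^\delta((x-L)/t)-C\rho_a\quad\text{everywhere}.\tag{5.4}$$

These estimates and their reflections give the bounds of Theorem 3 wherever the relevant value of $R$ is within $\delta/2$ of an end state. Theorem 2(a) covers all other values.

### 5.2. General perturbations

Let $\rho=t^{-1/(m+1)}$. For large $t$, Proposition 7 and (5.1) give

$$u\le R\Big(\frac{x+h}t\Big)+\frac{2K}h+C\rho\quad\text{if }R\Big(\frac{x+h}t\Big)+\frac{2K}h\le\frac{3\delta}4,\tag{5.5}$$

$$u\ge R^\delta\Big(\frac{x-h}t\Big)-\frac{2K}h-C\rho\quad\text{if }\frac{2K}h\le\frac\delta2.\tag{5.6}$$

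At a fan edge take $h=1/\rho$. Then $(h/t)^{1/m}=\rho$, and the Hölder continuity of $R^\delta$ gives (5.3) and (5.4).

Suppose that $0$ is not a fan edge. Letting $h\to\infty$ in (5.6) gives $u\ge-C\rho$. With (5.2) this proves (5.4).

For (5.3), fix a large $t$ and put

$$v=B\rho(t),\qquad\lambda=cv^m\le\min_{[v,\delta]}f',\qquad\gamma(\tau)=-L_1-\lambda(t-\tau).$$

Apply (5.5) at time $t/2$ with $h=\lambda t/2$. For $x<\gamma(t/2)$ it gives

$$u(x,t/2)\le\Big(\frac{4K}{cB^m}+C\Big)\rho(t)\le v,$$

provided the constant $B$ is large. By (5.2), $u\le\delta$ to the left of $\gamma$. Lemma 5 on $[t/2,t]$ now gives $u(x,t)\le v$ for $x<-L_1$. This is (5.3).

### 5.3. Periodic perturbations

*Decay of $u_a$.* Let $p$ be the period and $\varepsilon(t)=\|u_a(\cdot,t)\|_\infty$. At time $\tau$ the primitive of $u_a$ has oscillation at most $p\varepsilon(\tau)$. Apply Proposition 7 from time $\tau$, with $\bar u\equiv0$ and $h\to\infty$.

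The choice $\tau=0$ shows that $\varepsilon(t)\to0$. The choice $\tau=t/2$, with (5.1), then gives $\varepsilon(t)^{m+1}\le C\varepsilon(t/2)/t$ for large $t$. So $Y(t)=t^{1/m}\varepsilon(t)$ satisfies $Y(t)^{m+1}\le CY(t/2)$. By induction over dyadic intervals $Y$ is bounded, that is,

$$\|u_a(\cdot,t)-a\|_\infty\le Ct^{-1/m}.\tag{5.7}$$

*Equality with $u_a$ on the left.* By comparison, $u\ge u_a$. Increase $T_1$ so that $|u_a|\le\delta$ for $t\ge T_1$. By finite speed of propagation there is $L_2\ge L_1$ with $U(x,T_1)=A(x,T_1)$ for $x<-L_2$.

In cases 1 and 3, $f$ is nondecreasing on $J$. Lemma 5 with $\gamma\equiv-L_2$ gives $u=u_a$ for $x<-L_2$ and $t\ge T_1$.

In case 2 we use a divide, as in [6, 17]. Let $x_0<-L_2$ minimize the periodic function $A(\cdot,T_1)$. Since $f\ge0$ on $J$, (5.2) shows that $U(x_0,t)$ is nonincreasing for $t\ge T_1$. Constants are potentials, so $\min A(\cdot,t)$ is nondecreasing. Hence

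$$\int_{-\infty}^{x_0}(u-u_a)(x,t)\,dx=U(x_0,t)-A(x_0,t)\le0,$$

and $u=u_a$ for $x<x_0$.

In every case we have found $L_3$ such that, for $t\ge T_1$,

$$u=u_a\ \text{ for }x<-L_3,\qquad u\ge-Ct^{-1/m}\ \text{ everywhere}.\tag{5.8}$$

This and its reflection give the conclusion of Theorem 1(a). If $0$ is not a fan edge, (5.3) and (5.4) follow from (5.2), (5.7) and (5.8).

*Upper bound at a fan edge.* For $v\in(0,\delta]$ put $T_v=Bv^{-m}$. Choose $B$ so large that $T_v\ge T_1$ and $u_a(\cdot,T_v)\le v$ for all such $v$. The products $f'(v)T_v$ are bounded. So we can choose $L\ge L_1$ with $L\ge L_3+f'(v)T_v$ for all $v$.

Let $\gamma(t)=f'(v)t-L$. To the left of $\gamma$ we have $u\le v$ at time $T_v$ by (5.8), and $u\le\delta$ afterwards by (5.2). Since $f$ is convex on $[0,\delta]$, Lemma 5 gives $u\le v$ for $x<\gamma(t)$ and $t\ge T_v$. Thus $u(x,t)\le v$ whenever

$$\max\{R((x+L)/t),\,(B/t)^{1/m}\}<v\le\delta.$$

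This proves (5.3).

*Lower bound at a fan edge.* By (5.2) there is $L_4$ with $u(x,T_1)\ge\delta$ for $x>L_4$. Let $v\in(0,\delta]$. Wherever $u<v$, (5.8) gives

$$\frac{f(v)-f(u)}{v-u}\le f'(v)+\frac\kappa t,$$

where $\kappa=0$ in case 2 and $\kappa$ is a constant in case 3. Lemma 5 therefore gives $u\ge v$ for $x>L_4+f'(v)t+\kappa\log t$. Together with (5.8),

$$u(x,t)\ge R^\delta\Big(\frac{x-L_4-\kappa\log t}t\Big)-Ct^{-1/m}.$$

The Hölder continuity of $R^\delta$ gives (5.4). ∎

## 6. Proofs of Theorems 4 and 1

Normalize so that $s=0$ and $f(\alpha)=f(\beta)=0$. Let $X$ be the bounded curve of Theorem 2(b), and fix any sufficiently large $r$. Put

$$e(t)=\max\Big\{\sup_{-r<x<X(t)}|u-\alpha|,\ \sup_{X(t)<x<r}|u-\beta|\Big\},\qquad E(t)=\sup_{\tau\ge t}e(\tau).$$

We know that $E(t)\to0$ and $X'(t)\to0$. We treat the left side of the shock, where $f'(\alpha)\ge0$. The right side follows by reflection.

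**Case $f'(\alpha)>0$.** Here $\alpha=a$, because $f'$ vanishes at an interior minimizer. Choose $\lambda,\delta>0$ with $f'\ge\lambda$ on $[a-\delta,a+\delta]$. Choose $T$ so that, for $\tau\ge T$, we have $|X'|\le\lambda$ and both $u$ and $u_a$ lie in this interval for $x<X(\tau)$.

The line $\gamma(\tau)=X(t)-\lambda(t-\tau)$ lies to the left of $X$ on $[T,t]$. For large $t$, finite speed of propagation gives $u=u_a$ for $x<\gamma(T)$ at time $T$. Lemma 5, applied to $(u,u_a)$ and to $(u_a,u)$, gives $u=u_a$ for $x<X(t)$. By (5.7) with $m=1$, both $|u-\alpha|$ and $|f(u)|$ are $O(1/t)$ on this side.

**Case $f'(\alpha)=0$.** Here $f''>0$ near $\alpha$. We claim that, for some $L$ and all large $t$,

$$u\ge\alpha-C/t\ \text{ for }x>-r,\qquad u\le\alpha+C/t\ \text{ for }x<-L.\tag{6.1}$$

If $\alpha=a$, then $w$ is periodic by hypothesis, and (5.7) and (5.8) apply. If $\alpha>a$, then $f'(R(\xi))=\xi$ for small $\xi<0$, so $R(\xi)\ge\alpha-C|\xi|$. Now (6.1) follows from Theorem 2(a) with $\eta<\min\{\alpha-a,b-\alpha\}$.

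Fix a large $t$ and put

$$v=\alpha+B\Big(\frac1t+\sup_{[t/2,t]}|X'|\Big),\qquad\gamma(\tau)=X(t)-f'(v)(t-\tau).$$

We have $f'(v)\ge c(v-\alpha)$. So a large constant $B$ ensures that $\gamma\le X$ on $[t/2,t]$, that $\gamma(t/2)<-L$, and, by (6.1), that $u(x,t/2)\le v$ for $x<\gamma(t/2)$.

To the left of $X$ we have $u\le\alpha+o(1)$, and $f$ is convex near $\alpha$. Lemma 5 therefore gives $u(x,t)\le v$ for $x<X(t)$. Hence, for $-r<x<X(t)$,

$$|u-\alpha|\le\frac Ct+C\sup_{[t/2,t]}|X'|,\qquad|f(u)|\le Ce(t)^2 .$$

**The rate.** Combining the estimates on both sides with (4.4) gives

$$E(t)\le C/t+CE(t/2)^2 .$$

For large $t$ we have $CE(t/2)\le1/4$, and so $tE(t)\le C+\frac12\cdot\frac t2E(t/2)$. It follows that $E(t)=O(1/t)$.

**The position.** We show that, for a fixed sufficiently negative $x_0>-r$,

$$U(x_0,t)-\alpha x_0=c_\alpha+O(1/t)$$

for some constant $c_\alpha$.

If $\alpha>a$, this holds because $|U_t|=|f(u)|\le C/t^2$ near $x_0$.

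If $\alpha=a$, then $u=u_a$ for $x<x_0$, so $U(x_0,t)=A(x_0,t)$. The periodic function $A-ax+f(a)t$ has nondecreasing minimum and nonincreasing maximum. Its oscillation is $O(1/t)$ by (5.7). So it converges uniformly to a constant $c_a$ at rate $1/t$.

Now integrate $u$ from $x_0$ to $X(t)$, and argue in the same way from the right. This gives

$$U(X(t),t)=\alpha X(t)+c_\alpha+O(1/t)=\beta X(t)+c_\beta+O(1/t).$$

So (1.2) holds with $d=(c_\alpha-c_\beta)/(\beta-\alpha)$.

The constants $c_a,c_b$ are unchanged by our normalizations. To evaluate $c_a$, normalize instead so that $a=f(a)=f'(a)=0$. If $f$ is convex on an interval containing the range of $u_a$, then $A_t\le0$. Since $\min A$ is nondecreasing, it is constant, and $c_a=\min W_l$. In the concave case $A_t\ge0$, so $\max A$ is constant and $c_a=\max W_l$. This proves Theorem 4. ∎

Theorem 1 is Theorem 3 with $m_a=m_b=1$, together with Theorem 4. ∎

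## 7. Sharpness

**Necessity of (H).** Suppose that $f$ is affine between $a$ and $a+\delta$, where $\delta\neq0$ has either sign. Take $w=\delta\mathbf 1_S$, where $S\subset(-\infty,0)$ is an unbounded union of intervals of finite total length. At each time, $u=a+w(x-f'(a)t)$ for $x\ll0$. This contradicts Theorem 2(a) for $\eta<|\delta|$. The state $b$ is treated by reflection.

**The rate $t^{-1/(m+1)}$.** Let $f$ have order $m$ at $a$, and let $\tilde u$ have data $a+\delta\mathbf 1_{[0,1]}$ with $\delta>0$ small. Proposition 7 gives $0\le\tilde u-a\le C(1+t)^{-1/(m+1)}$. Since $|f'(k)-f'(a)|\le C|k-a|^m$, Lemma 5 shows that the support of $\tilde u-a$ has length $O(t^{1/(m+1)})$. Conservation of mass then gives $\sup(\tilde u-a)\ge ct^{-1/(m+1)}$.

Now take $w=\delta\sum_{j\ge1}(-1)^j\mathbf 1_{[0,1]}(x+2^j)$, which has bounded primitive. At every time, $u$ contains translates of $\tilde u$ arbitrarily far to the left. So the rate is attained.

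**The rate $t^{-1/m}$ for odd $m$.** Normalize so that $a=f(a)=f'(a)=0$. Suppose that $f$ is convex near $0$; the concave case is symmetric. Let $w\ne0$ be small and periodic.

The Legendre transform of $f$ near $0$ is comparable to $|\xi|^{1+1/m}$. At a fixed $x$ with $W(x)>\min W$, the Hopf–Lax formula therefore gives $A(x,t)\ge\min W+ct^{-1/m}$ for large $t$. Since $\min A=\min W$, we get $\|u_a\|_\infty\ge c't^{-1/m}$. In particular, the rate in Theorem 1(b) is optimal for every flux it covers.

**Even $m$ and the logarithm.** Let $f(u)=u^{m+1}$ with $m$ even, $a=0$ and $b=1$. We use a self-similar periodic solution with contact shocks. For earlier work on periodic solutions near an inflection point see [5, 7].

Let $q>1$ solve $q^{m+1}+1=(m+1)(q+1)$. The polynomial $k^{m+1}-1-(m+1)(k-1)$ vanishes at $-q$ and $1$, and its only critical points are $\pm1$. Hence

$$k^{m+1}\ge1+(m+1)(k-1)\quad\text{for }k\ge-q.\tag{7.1}$$

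Put

$$z(k)=m(m+1)\int_1^k\frac{y^m-1}y\,dy,\qquad\ell=z(q).$$

Let $\varphi:(0,\ell)\to(1,q)$ be the inverse of $z$, extended by $\varphi(x+\ell)=-\varphi(x)$. Then $\varphi$ is periodic with mean zero. We claim that for $w=\varphi$

$$u_a(x,t)=v(t)\,\varphi(x-\Gamma(t)),\qquad v(t)=(1+t)^{-1/m},\quad\Gamma(t)=(m+1)\log(1+t).$$

Between the jumps the equation reduces to $m(m+1)(\varphi^m-1)\varphi'=\varphi$, which holds by construction. The jumps go from $-qv$ to $v$ and from $qv$ to $-v$. By the choice of $q$, their Rankine–Hugoniot speed is $\Gamma'=f'(v)$. They are admissible by (7.1) and the oddness of $f$. This proves the claim, and shows that the rate $t^{-1/m}$ is attained by $u_a$.

Since $u\ge u_a\ge-qv$, (7.1) gives

$$U_t+\Gamma'U_x=\Gamma'u-f(u)\le\Gamma'v-f(v)=\frac d{dt}A(\Gamma(t),t)\quad\text{a.e.}$$

Integrate along almost every translate of $\Gamma$ and let the translation tend to zero. This gives $U\le A$ on $\Gamma$. But $U-A=\int_{-\infty}^x(u-u_a)$ and $u\ge u_a$. Therefore

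$$u=u_a\quad\text{for all }x<\Gamma(t).\tag{7.2}$$

Here $R(\xi)=(\xi/(m+1))^{1/m}$ for small $\xi>0$. For any fixed $L$, all large $t$, and $\Gamma(t)/2<x<\Gamma(t)$, it follows that

$$R((x-L)/t)-u(x,t)\ge c(\log t/t)^{1/m}.$$

So the logarithm in Theorem 3 cannot be removed.

**Dependence of the constants on $w$.** Take $m=2$ in the last example, so that $q=2$. For $\lambda\ge1$, the solution with $(a,b)=(-1,1)$ and perturbation $\lambda\varphi$ lies below $\lambda u(x,\lambda^2t)$, by comparison. By (7.2) it is at most $2t^{-1/2}$ for $x<3\log(1+\lambda^2t)$. Letting $\lambda\to\infty$ shows that Theorem 1(b) cannot hold uniformly over all perturbations of a given period.
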